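\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}

\title[Growth and Gaps in Andr\'e-Quillen Homology]
{On Growth and Gaps in the Andr\'e-Quillen Homology of Simplicial
Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected simplicial commutative algebra with finite homotopy
over a field of characteristic $p>0$. By Turner's algebraic Serre theorem,
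its Andr\'e-Quillen homology is either concentrated in degree one or non-zero
in infinitely many degrees. For $p=2$ we prove that in the second case the
homology grows exponentially and has bounded gaps. For odd $p$ we prove the
same when $A$ is not elliptic. For every $p$ we also prove a relative theorem
that bounds the gaps linearly. It sharpens Sch\"urg's solution of Quillen's
finiteness conjecture in positive characteristic, and its qualitative part
needs no finite type hypothesis.
\end{abstract}

\maketitle

\section*{Overview}

\subsection*{Growth Theorem}

Let $\ell$ be a field of characteristic $p>0$. By an {\bf algebra} we mean a
simplicial supplemented commutative $\ell$-algebra. An algebra $A$ is
{\bf connected} if $\pi_0A=\ell$, and its Andr\'e-Quillen homology is
$H^Q_*(A)=D_*(A|\ell;\ell)$. Our starting point is J. Turner's analogue
\cite{Tur1} of a theorem of J.-P. Serre on homotopy groups \cite{Ser}.

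\bigskip
\noindent{\bf Algebraic Serre Theorem.}
{\em If $A$ is connected, $\pi_*A$ is finite dimensional, and $H^Q_s(A)\neq0$
for some $s\geq2$, then $H^Q_s(A)\neq0$ for infinitely many $s$.}
\bigskip

Later work weakened the hypothesis on $\pi_*A$. Turner replaced it, for $p=2$,
by nilpotence of certain homotopy operations \cite{Tur2,Tur3}. T. Sch\"urg
\cite{Sch} proved a criterion of this kind for all $p$, as did Liu in work
reported there. These results keep the conclusion that infinitely many groups
are non-zero. We strengthen that conclusion.

Call $A$ {\bf elliptic} if its homotopy Lie algebra, recalled in \S1, is
finite dimensional.

\bigskip
\noindent{\bf Growth Theorem.}
{\em Let $A$ be a connected algebra such that $\pi_*A$ is finite dimensional
and $H^Q_s(A)\neq0$ for some $s\geq2$. Assume that $p=2$, or that $p$ is odd
and $A$ is not elliptic. Then}
\begin{itemize}
\item[1.] {\em there is an $N$ such that any $N$ consecutive positive integers
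include an $s$ with $H^Q_s(A)\neq0$;}
\item[2.] $\limsup_{s\to\infty}\bigl(\dim_\ell H^Q_s(A)\bigr)^{1/s}>1$.
\end{itemize}
\bigskip

When $A$ is not elliptic, exponential growth comes from the homotopy Lie
algebra, by the methods of F\'elix-Halperin-Thomas \cite{FHT1} and L. Avramov
\cite{Av2,Av3}. Those methods give nothing for elliptic algebras, such as the
square-zero extension of $\ell$ by one class of degree $2$. Indeed the rational
counterexamples in \cite[\S2]{Tur1} are elliptic. Our main new result covers
the elliptic case at the prime $2$, and gives a lower bound in every large
degree.

\begin{theorem}\label{fg}
Let $p=2$ and let $A$ be a connected algebra with each $\pi_jA$ finite
dimensional. Suppose that the algebra $\ext_A(\ell,\ell)$ is finitely generated
and that $H^Q_s(A)\neq0$ for some $s\geq2$. Then there is a $c>0$ with
$$
\dim_\ell H^Q_s(A)\geq c\rho^s\qquad\text{for all } s\gg0,
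$$
where $\rho=1.22\ldots$ is the positive root of $\rho^4=\rho+1$.
\end{theorem}

The proof finds a copy of the free associative algebra on two of P. Goerss's
operations \cite{Goe} inside the cohomology of $A$. Exponential growth is the
most that can be asserted in general: for a square-zero extension by one class,
Goerss's basis has at most $2^s$ elements in degree $s$.

\subsection*{Connections to Quillen's Conjectures}

Let $R\to S$ be a map of Noetherian rings, essentially of finite type, with
$D_s(S|R;-)=0$ for $s\gg0$. D. Quillen \cite[5.6, 5.7]{Qui} conjectured that
$D_s(S|R;-)=0$ for $s\geq3$, and for $s\geq2$ if $S$ has finite flat dimension
over $R$. Avramov proved the second assertion \cite{Av3}. B. Briggs and
S. Iyengar showed that it suffices there to assume that one functor
$D_s(S|R;-)$, $s\geq2$, vanishes \cite{BI}. The first assertion was proved for
retracts by Avramov and Iyengar \cite{AI}, and in positive residue
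characteristic by Sch\"urg \cite{Sch}. The next theorem makes the last result
quantitative.

\bigskip
\noindent{\bf Gap Theorem.}
{\em Let $p$ be any prime and let $A\to B$ be a map of connected algebras with
$\pi_jA=0$ for $j>a$ and $\pi_jB=0$ for $j>b$, where $a,b\geq0$. Suppose that
$D_n(B|A;\ell)\neq0$, where $n\geq3$, or where $n=2$ and $A=\ell$. Then
$D_s(B|A;\ell)\neq0$ for some $s>n$. If $h=\dim_\ell D_1(B|A;\ell)$ is finite,
one can take}
$$
s\leq(p+1)n+p(4a+b+h).
$$

\medskip
The homotopy groups here may be infinite dimensional. The map from the exterior
algebra on a class of degree one to $\ell$ shows that $n=2$ must be excluded in
general.

\begin{corollary}\label{rings}
Let $R\to S$ be a map of commutative rings and $S\to\ell$ a map to a field of
characteristic $p>0$. Write $D_s=D_s(S|R;\ell)$.
\begin{itemize}
\item[(1)] Suppose $R\to S$ is a local map of Noetherian local rings and $\ell$
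is the residue field of $S$. There is a constant $c$ such that, whenever
$n\geq3$ and $D_n\neq0$, we have $D_s\neq0$ for some $n<s\leq(p+1)n+c$.
\item[(2)] Suppose $R$ is arbitrary, $S$ is of finite type over $R$, and
$\tor^R_j(S,\ell)=0$ for $j\gg0$. If $D_s=0$ for $s\gg0$, then $D_s=0$ for
$s\geq2$.
\item[(3)] In (1), suppose that $R\to S$ is onto, has finite flat dimension,
and has a kernel that is not generated by a regular sequence. Then the gaps
between the degrees $s$ with $D_s\neq0$ are bounded.
\end{itemize}
\end{corollary}

\pf (1) A Cohen factorization does not change $D_s$ for $s\geq2$
\cite[\S1]{Av3}, so we may assume that $R$ is complete and $R\to S$ is onto.
Write $R$ as a quotient of a regular local ring $Q$. The algebras
$A=R\lot_Q\ell$ and $B=S\lot_Q\ell$ are connected and have finite dimensional
homotopy. Base change gives $D_s(B|A;\ell)\cong D_s$, and the Gap Theorem
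applies.

(2) Choose a surjection $P=R[x_1,\dots,x_r]\to S$ and put $B=S\lot_P\ell$.
Then $B$ is connected and $H^Q_s(B)\cong D_s$ for $s\geq2$. Its homotopy is
bounded because $B\simeq(S\lot_R\ell)\lot_{\ell[x_1,\dots,x_r]}\ell$. Apply the
Gap Theorem to $\ell\to B$.

(3) The algebra $S\lot_R\ell$ has finite dimensional homotopy and homology
$D_*$. It is not elliptic, since the deviations of $R\to S$ are positive in all
large degrees \cite[\S3]{Av3}. Apply the Growth Theorem.
\epf

\subsection*{The remaining case}

We have not been able to treat elliptic algebras in odd characteristic. For
them we obtain only the Gap Theorem. Our detection argument, Lemma
\ref{detect}, is special to the prime $2$.

\bigskip
\noindent{\bf Conjecture.}
{\em The Growth Theorem holds for elliptic algebras when $p$ is odd.}

\subsection*{Organization of this paper}

Section 1 collects the background, and \S2 proves the Gap Theorem. Section 3
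shows that certain obstruction classes in a suspension are primitive, and that
Lie brackets lift to Andr\'e-Quillen cohomology. Section 4 uses this to prove
Theorem \ref{fg}. Section 5 studies algebras that are not elliptic, and \S6
assembles the Growth Theorem.

\section{Cells, suspensions and the homotopy Lie algebra}

We work in the homotopy category of algebras \cite{Goe} and write $[-,-]$ for
its morphisms. The augmentation ideal of $A$ is $IA$, and $QA=IA/(IA)^2$. An
algebra has {\bf finite type} if each of its homotopy groups is finite
dimensional. The suspension $\Sigma A=\ell\lot_A\ell$ has a right adjoint
$\Omega$, and $H^Q_{s+1}(\Sigma A)\cong H^Q_s(A)$. The suspension map
$\sigma:I\pi_jA\to\pi_{j+1}\Sigma A$ kills decomposable elements.

Let $K(V,n)$ be the Eilenberg-MacLane object of a vector space $V$. Put
$$
S(V,n)=\Sym K(V,n),\qquad E(V,n)=\ell\oplus K(V,n),
$$
the second with square-zero augmentation ideal. We omit $V$ when $V=\ell$. Both
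algebras are graded by {\bf weight}, with $V$ in weight one. We have
$\Sigma S(n)\simeq S(n+1)$ and $S(1)\simeq E(1)$. The set $[A,E(n)]$ is the
dual $H_Q^n(A)$ of $H^Q_n(A)$. An algebra is {\bf trivial} if it is weakly
equivalent to one with square-zero augmentation ideal. Every linear form on
$\pi_n$ of a trivial algebra, $n>0$, is induced by a map to $E(n)$.

\begin{proposition}\label{cells}
\begin{itemize}
\item[(1)] Let $A\to B$ be a map of connected algebras. Up to weak equivalence,
$B$ is the union of algebras $A=B_0\subset B_1\subset\cdots$, where $B_n$ is
obtained from $B_{n-1}$ by attaching $n$-cells indexed by a basis of
$D_n(B|A;\ell)$. The attaching classes have zero Hurewicz image in
$D_{n-1}(B_{n-1}|A;\ell)$, and $\pi_jB_n\cong\pi_jB$ for $j<n$.
\item[(2)] Let $F$ be obtained from $\ell$ by attaching cells of positive
dimension, and put $I=IF$. Then $\pi_jI^r=0$ for $j<r$. If $\pi_1QF$ has finite
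dimension $h$, then also $\pi_jI^r=0$ for $j<2r-h$.
\end{itemize}
\end{proposition}

\pf Part (1) follows by induction from the relative Hurewicz theorem
\cite[25.3.6.1]{Lur}. The first assertion of (2) is Quillen's convergence
theorem \cite[6.12]{Qui}. For the second, write
$QF\simeq K(\ell^h,1)\oplus W$ with $\pi_0W=\pi_1W=0$. By d\'ecalage
\cite[\S7]{Qui}, $\Sym^iK(\ell^h,1)\simeq K(\Lambda^i\ell^h,i)$, and $\Sym^iW$
has no homotopy below degree $2i$. So $I^r/I^{r+1}=\Sym^rQF$ has none below
degree $2r-h$. The first assertion transfers this bound to $I^r$.
\epf

Now let $A$ be connected of finite type. The suspension $\Sigma A$ is a
cogroup. Its comultiplication $\Delta$ makes $\pi_*\Sigma A$ a connected
commutative Hopf algebra. The shuffle map identifies it with
$\tor^{NA}(\ell,\ell)$, where $NA$ is the normalized chain algebra. We write
$$
U=\ext_A(\ell,\ell)=(\pi_*\Sigma A)^\vee
$$
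for the dual Hopf algebra. We use the following standard facts; see \cite{Av1},
\cite[\S\S6, 7, 10]{Av2} and \cite[\S2]{Av3}.

\begin{itemize}
\item[(a)] $NA$ has a {\bf minimal model} $\ell[Y]$. This is a free strictly
commutative DG algebra with decomposable differential, where $Y=Y_{\geq1}$ and
each $Y_n$ is finite.
\item[(b)] Let $K$ be a strictly commutative DG algebra of finite type with
$K_0=\ell$. The acyclic closure $K\langle X\rangle$ of $\ell$, built with
exterior and divided power variables, has its differential in
$K_{>0}\langle X\rangle$ \cite[6.3.4]{Av2}. Consequently $N\Sigma A$ is
quasi-isomorphic, as a DG algebra, to an algebra $\ell\langle X\rangle$ with
zero differential.
\item[(c)] $U$ is the enveloping algebra of a graded Lie algebra $L$ of
primitive elements, the {\bf homotopy Lie algebra} of $A$. The dimension of
$L^{n+1}$ is the cardinality of $Y_n$, and the Poincar\'e-Birkhoff-Witt theorem
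holds. This is due to Andr\'e \cite{And} for odd $p$ and to Sj\"odin \cite{Sjo}
for $p=2$.
\end{itemize}

The primitives of $U$ are the linear forms on $I\pi_*\Sigma A$ that vanish on
decomposables. The primitives of $\pi_*\Sigma A$ are dual to the
indecomposables of $U$.

\begin{lemma}\label{susp}
Non-zero primitives of $\pi_*\Sigma A$ are indecomposable. For every $r\geq1$,
the kernel of $\sigma^r$ on $I\pi_*\Sigma A$ is the space of decomposables.
\end{lemma}

\pf By (b), elements of positive degree have zero $p$-th power. The first claim
then follows from \cite[4.21]{MM}. By (b) again, $\pi_*\Sigma^2A$ is the
$\tor$ of the graded algebra $\ell\langle X\rangle$, and $\sigma$ identifies
the indecomposables with $\tor_1$. This is the case $r=1$. Suspension classes
are primitive, so $\sigma$ takes indecomposable classes to indecomposable
classes, and we may iterate.
\epf

\section{Proof of the Gap Theorem}

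By H. Cartan's computation \cite{Car}, $\pi_*S(2)$ is the divided power algebra
on its fundamental class $\iota$. If $q$ is a power of $p$, then
$\gamma_q(\iota)$ is indecomposable. Lemma \ref{susp}, applied to $S(1)$, shows
that for $m\geq2$ the class
$$
\alpha_{m,q}=\sigma^{m-2}\gamma_q(\iota)\in\pi_{m+2q-2}S(m)
$$
is non-zero. It has weight $q$. The use of such classes to detect a top cell
comes from Turner \cite{Tur2,Tur3}. Sch\"urg \cite[\S3]{Sch} uses classes of
this degree and weight, with a similar connectivity estimate, in an auxiliary
``difference algebra''. We instead work directly over a nilpotent model of $A$.

\bigskip
\noindent{\em Proof of the Gap Theorem.}
Take a cell model for $A$. By Proposition \ref{cells} (2), the map
$A\to A/(IA)^{a+1}$ is an isomorphism on $\pi_j$ for $j\leq a$. Hence $A$ is
weakly equivalent to the $a$-th Moore-Postnikov quotient of $A/(IA)^{a+1}$. We
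may therefore assume that $(IA)^{a+1}=0$. Let $B_n$ be as in Proposition
\ref{cells} (1).

Suppose first that $n\geq3$. Choose an $n$-cell $e$, and a cycle $x$ of
$B_{n-1}$ along which it is attached. This cycle lies in a subalgebra $C$
obtained from $A$ by attaching finitely many of the cells. Let $h'$ be the
number of $1$-cells among them. Put $F=C\otimes_A\ell$ and $I=IF$, and let
$J\subset C$ be the preimage of $I^2$. The cellular differential is zero, so
$\pi_*QF$ injects into $D_*(B_{n-1}|A;\ell)$. Thus $x$ is a boundary in
$C/J=\ell\oplus QF$. After changing it by a boundary, we may assume that it
lies in $J$.

Let $q$ be the least power of $p$ with
\begin{equation}\label{q}
2q>n+4a+b+h'.
\end{equation}
In each simplicial degree, $C$ is a polynomial ring over $A$. Intersecting
$J^q$ with the ideals $(IA)^iC$ therefore gives a finite filtration with
quotients
$$
\bigl((IA)^i/(IA)^{i+1}\bigr)\otimes I^{2(q-i)},\qquad 0\leq i\leq a.
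$$
By Proposition \ref{cells} (2), $\pi_jJ^q=0$ for $j<4(q-a)-h'$. The map
$x:S(n-1)\to C$ sends the weight $q$ summand into $J^q$, and
$n+2q-3<4(q-a)-h'$ by (\ref{q}). Hence $x_*\alpha_{n-1,q}=0$.

A nullhomotopy of $x_*\alpha_{n-1,q}$ gives a class in
$\pi_{n+2q-2}(B_{n-1}\cup e)$. The collapse map to $S(n)$ sends this class to
$\pm\sigma\alpha_{n-1,q}=\pm\alpha_{n,q}\neq0$. Since the collapse map extends
over $B_n$, we conclude that
\begin{equation}\label{nonzero}
\pi_{n+2q-2}B_n\neq0.
\end{equation}

If $n=2$ and $A=\ell$, the Hurewicz map is injective on $\pi_1B_1$, so the
$2$-cells are attached trivially. Then $S(2)$ is a tensor factor of $B_2$, and
(\ref{nonzero}) holds for every $q$. In this case we define $q$ by (\ref{q})
with $h'=0$.

Suppose that $D_s(B|A;\ell)=0$ for $n<s<n+2q$. Then $B_n=B_{n+2q-1}$, so
(\ref{nonzero}) gives $\pi_{n+2q-2}B\neq0$. This is impossible, as
$n+2q-2>b$. Finally, $q>1$ because $n\geq2$, so the minimality of $q$ gives
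$2q\leq p(n+4a+b+h')$. Since $h'\leq h$, the stated bound follows.
\epf

\section{Smash products and primitives}

For algebras $X$ and $Y$, put $X\wedge Y=\ell\oplus(IX\otimes IY)$. This is the
fibre of the surjection $X\otimes Y\to X\times_\ell Y$. That surjection has a
homotopy section after looping. So, for a suspension $T$, the group
$[T,X\wedge Y]$ is the kernel of $[T,X\otimes Y]\to[T,X\times_\ell Y]$.

\begin{lemma}\label{smash}
Let $X$ and $Y$ be connected of finite type, and let $i,j>0$. Let $\eta$ be a
linear form on $\pi_iX$, and let $\xi$ be a linear form on $\pi_jY$ that
factors through $\sigma^r$ for every $r$. Then there is a map
$\kappa:X\wedge Y\to E(i+j)$ that induces $\eta\otimes\xi$ on $\pi_{i+j}$.
\end{lemma}

\pf Let $X'$ be the $i$-th Postnikov section of $X$. Fix $r\geq i$ and put
$Z=\Sigma^rY$, which has no reduced homotopy below degree $r+1$. We claim that
$\Omega^r(X'\wedge Z)$ is trivial.

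Model $\Omega^a$ by pointed maps from $S^a$ to the augmentation ideal. The
pointwise tensor product then gives algebra maps
$\Omega^aX'\wedge\Omega^{a'}Z\to\Omega^{a+a'}(X'\wedge Z)$, which induce the
cross product on homotopy. A class $x\in\pi_aX'$, with $1\leq a\leq i$, is
represented by a map $E(1)\simeq S(1)\to\Omega^{a-1}X'$. We obtain a map
$$
E(1)\wedge\Omega^{r-a+1}Z\longrightarrow\Omega^r(X'\wedge Z)
$$
that carries the reduced homotopy of its source isomorphically onto
$x\otimes I\pi_*Z$. The source is trivial, because $(IE(1))^2=0$. Let $x$ run
through a homogeneous basis of $I\pi_*X'$, which is finite, and multiply these
maps using the loop structure of the target. The result is a map from a product
of trivial algebras, and it is a weak equivalence by the K\"unneth theorem.
This proves the claim.

The composite $X\wedge Y\to X'\wedge\Omega^rZ\to\Omega^r(X'\wedge Z)$ induces
$x\otimes y\mapsto\pm x\otimes\sigma^ry$. Thus $\eta\otimes\xi$ factors through
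the homotopy of a trivial algebra, where it is induced by a map to $E(i+j)$.
\epf

For the rest of this section $A$ is connected of finite type and $B=\Sigma A$.
By Lemma \ref{susp}, Lemma \ref{smash} applies with $X=Y=B$ to every
$\eta\in IU$ and every primitive $\xi\in U$. Let $i_1,i_2:B\to B\otimes B$ be
the inclusions, and let $\tau$ interchange the two factors.

\begin{proposition}\label{prim}
Let $C$ be connected, let $g:C\to\Omega B$ be any map, and let
$x\in\pi_{N-1}C$, $N\geq2$, have zero Hurewicz image. Then $g_*x$, viewed in
$\pi_NB$, is primitive.
\end{proposition}

\pf In the group $[C,\Omega(B\otimes B)]$, consider
$$
(\Omega\Delta\circ g)\,(\Omega i_1\circ g)^{-1}\,(\Omega i_2\circ g)^{-1}.
$$
Both projections of this element to $[C,\Omega B]$ are trivial, so it lifts to
$g':C\to\Omega(B\wedge B)$. On homotopy, $g'$ induces $g_*$ followed by the
reduced coproduct. Take homogeneous $\eta\in IU$ and $\xi\in L$ of total degree
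$N$, and let $\kappa$ be given by Lemma \ref{smash}. Then
$\Omega\kappa\circ g'$ is an element of $[C,E(N-1)]=H_Q^{N-1}(C)$, so it
vanishes on $x$. That is, $\langle\eta\xi,g_*x\rangle=0$. Since $L$ generates
$U$, the products $\eta\xi$ span $(IU)^2$. Hence $g_*x$ is primitive.
\epf

The product of $\alpha,\beta\in[B,Y]$ is
$\alpha\beta=(\alpha,\beta)\circ\Delta$, where $(\alpha,\beta):B\otimes B\to Y$
restricts to $\alpha$ and $\beta$. In $[B,B\otimes B]$ we have $\Delta=i_1i_2$
and $\tau\Delta=i_2i_1$. The commutator $i_1i_2i_1^{-1}i_2^{-1}$ lifts uniquely
to a map
$$
c_B:B\longrightarrow B\wedge B,
$$
which is natural in $A$. We use the same name for its composite into
$B\otimes B$, so that $\Delta=c_B\cdot\tau\Delta$.

If $b',b''\in\pi_*B$ have positive degree, then $c_{B*}(b')$ lies in
$I\pi_*B\otimes I\pi_*B$. Its product with $\tau\Delta_*(b'')$ is therefore a
sum of tensors with a decomposable factor. So for primitive $\eta,\xi\in U$ we
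have
\begin{equation}\label{kill}
(\eta\otimes\xi)\bigl(c_{B*}(b')\cdot\tau\Delta_*(b'')\bigr)=0.
\end{equation}

\begin{proposition}\label{bracket}
For primitive $\eta,\xi\in U$ we have
$(\eta\otimes\xi)\circ c_{B*}=[\eta,\xi]$. Consequently
$\dim_\ell H^Q_s(A)\geq\dim_\ell[L,L]^{s+1}$ for all $s$.
\end{proposition}

\pf For $b$ of positive degree, the equation $\Delta=c_B\cdot\tau\Delta$ gives
$$
\Delta_*b=c_{B*}b+\tau\Delta_*b+\sum c_{B*}(b')\cdot\tau\Delta_*(b''),
$$
where $\sum b'\otimes b''$ is the reduced coproduct of $b$. Apply
$\eta\otimes\xi$ and use (\ref{kill}) to get the first assertion. It shows that
the linear form $[\eta,\xi]$ on $\pi_*B$ is induced by the cohomology class
$\kappa\circ c_B$. So $[L,L]^{s+1}$ lies in the image of
$H_Q^{s+1}(B)\cong H_Q^s(A)$.
\epf

The closest earlier result to Proposition \ref{bracket} is the equivariance
theorem of Briggs and Iyengar \cite{BI}. For maps of rings, it shows that the
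image of Andr\'e-Quillen cohomology in $U$ is stable under the adjoint action.

\section{Algebras with finitely generated Ext}

In this section $p=2$. We use two computations.

The first is due to W. Dwyer \cite{Dwy}. For $n\geq2$, the weight two part of
$\pi_*S(n)$ has basis $\delta_i\iota$, $2\leq i\leq n$, in degrees $n+i$, and
$\sigma\delta_i=\delta_i\sigma$. The space $\pi_{2n}\Sym^2K(W,n)$ is spanned by
the classes $\delta_nw$ with $w\in W$, since
$\delta_n(w+w')=\delta_nw+\delta_nw'+ww'$. The weight two cells of $E(W,n)$ are
those that kill $\pi_*\Sym^2K(W,n)$. So the weight two part of $H^Q_{j+1}E(W,n)$
is naturally $\pi_j\Sym^2K(W,n)$.

The second is due to Goerss \cite{Goe}. Over $\mathbb F_2$ there are natural
operations
$$
P^i:H_Q^n\longrightarrow H_Q^{n+i+1},\qquad 2\leq i\leq n,
$$
which are additive for $i<n$. The class $P^i\iota\in H_Q^*E(n)$ is dual to the
cell that kills $\delta_i\iota$. Since $\sigma\delta_i=\delta_i\sigma$, the
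operations commute with the suspension isomorphism. Goerss proves that
$H_Q^*E(n)$ has as a basis the class $\iota$ together with the monomials
\begin{equation}\label{basis}
P^{i_1}\cdots P^{i_r}\iota,\qquad
r\geq1,\quad i_t\geq2,\quad i_t<2i_{t+1},\quad i_r\leq n.
\end{equation}
Base change of the representing maps defines the operations over $\ell$. The
same basis serves, and $P^i(\lambda y)=\lambda^2P^iy$ for $\lambda\in\ell$.

\begin{lemma}\label{free}
Let $n\geq2$ and let $f:\Sigma E(n)\to B$ be non-zero on $H^Q_*$. Then there is
a $c>0$ with $\dim_\ell H_Q^s(B)\geq c\rho^s$ for all $s\gg0$.
\end{lemma}

\pf Regard the image of $f^*$ as a graded subspace of $H_Q^*E(n)$. It is
non-zero and closed under $P^2$ and $P^3$. Applying $P^2$ to $\iota$ if
necessary, we find in it a homogeneous class $y\neq0$ that is a combination of
monomials (\ref{basis}). Since $3<2\cdot2$, applying $P^2$ or $P^3$ to such a
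monomial gives another one. Thus, for distinct words $w$ in $P^2$ and $P^3$ of
the same degree, the classes $wy$ are non-zero and involve disjoint sets of
monomials. They are therefore independent. The number $a_N$ of words of degree
$N$ satisfies $a_N=a_{N-3}+a_{N-4}$, and is asymptotic to a positive multiple
of $\rho^N$.
\epf

Fix $n\geq2$ and put $m=n+1$. Let $C=S(n)\cup e$ be the subcomplex of $E(n)$
formed by the bottom cell and the cell that kills $\delta_n\iota$. Put
$T=\Sigma C$. It has cells in degrees $m$ and $2m$, which we again call $\iota$
and $e$. The space $H^Q_{2m}(T\wedge T)=\pi_{2m}(T\wedge T)$ is spanned by
$\iota\otimes\iota$.

\begin{lemma}\label{lambda}
We have $c_{T*}(e)=\lambda\,\iota\otimes\iota$ with $\lambda\neq0$.
\end{lemma}

\pf Let $W$ have basis $x,y$, and put $Z=\Sigma E(W,n)$. Each $w\in W$ gives a
map $C\to E(n)\to E(W,n)$. By Dwyer's computation, the images of $e$ under the
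suspensions of these maps span the weight two part of $H^Q_{2m}(Z)$. If
$\lambda=0$, naturality shows that $c_{Z*}$ vanishes on this part.

On the other hand, the bar construction shows that $\pi_*Z$ is the tensor
coalgebra on a copy of $W$ in degree $m$. The class $[x|y]\in\pi_{2m}Z$ has
weight two. By Proposition \ref{bracket}, its image in
$\pi_{2m}(Z\wedge Z)=H^Q_{2m}(Z\wedge Z)$ is $x\otimes y+y\otimes x\neq0$. So
$c_{Z*}$ is non-zero on the Hurewicz image of $[x|y]$, a contradiction.
\epf

In the next lemma $f$ need not respect the cogroup structures, and $z$ may have
zero Hurewicz image.

\begin{lemma}\label{detect}
Let $B=\Sigma A$, with $A$ connected of finite type. If $f:T\to B$ sends
$\iota$ to a non-zero primitive $z\in\pi_mB$, then $f$ is non-zero on
$H^Q_{2m}$.
\end{lemma}

\pf Let $\chi:T\to S(2m)$ collapse the bottom cell. For any algebra $Y$, the
fibre sequence of mapping spaces attached to $S(2n)\to S(n)\to C$ gives an exact
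sequence of groups
$$
\pi_{2m}Y\stackrel{\chi^*}{\longrightarrow}[T,Y]\longrightarrow\pi_mY,
$$
in which the image of $\chi^*$ is central. As $z$ is primitive, $\Delta f$ and
$(i_1f)(i_2f)$ agree on the bottom cell. Hence
$$
\Delta f=(i_1f)(i_2f)\,\chi^*(D)
$$
for some $D\in\pi_{2m}(B\otimes B)$. Projecting to each factor shows that
$\chi^*$ kills the components of $D$ in $\pi_*B\otimes1$ and $1\otimes\pi_*B$.
We may therefore take $D\in I\pi_*B\otimes I\pi_*B$. Composing with
$(\alpha,\beta)$ gives, for all $\alpha,\beta\in[B,Y]$,
$$
(\alpha\beta)f=(\alpha f)(\beta f)\,\chi^*\bigl((\alpha,\beta)_*D\bigr).
$$
Apply this to $\tau\Delta=i_2i_1$ and to $\Delta=c_B\cdot\tau\Delta$. With
$D'=(c_B,\tau\Delta)_*D$, we get
$$
\tau\Delta f=(i_2f)(i_1f)\,\chi^*(\tau D),\qquad
\Delta f=(c_Bf)(\tau\Delta f)\,\chi^*(D').
$$
The commutator of $i_1f$ and $i_2f$ is $(f\wedge f)c_T$. Comparing the two
expressions for $\Delta f$ therefore gives, in $[T,B\wedge B]$,
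\begin{equation}\label{deviation}
c_Bf=\bigl((f\wedge f)c_T\bigr)\,\chi^*(D-\tau D-D').
\end{equation}

By Lemma \ref{susp}, $z$ is indecomposable, so there is a primitive $\xi\in U$
with $\xi(z)=1$. Let $\kappa:B\wedge B\to E(2m)$ induce $\xi\otimes\xi$. The
form $\xi\otimes\xi$ kills $D-\tau D$ because $p=2$, and it kills $D'$ by
(\ref{kill}). Composing (\ref{deviation}) with $\kappa$ gives
$$
f^*(\kappa c_B)=\kappa(f\wedge f)c_T\in H_Q^{2m}(T).
$$
By Lemma \ref{lambda}, this class takes the value $\lambda\,\xi(z)^2\neq0$ on
$e$.
\epf

\noindent{\em Proof of Theorem \ref{fg}.}
Put $B=\Sigma A$. Since $U$ is finitely generated, the primitives of $\pi_*B$
have a top degree $m_0\geq2$. We choose a class $z\in\pi_mB$, with $m\geq3$ and
$m\geq m_0$, as follows.

If $m_0\geq3$, let $z$ be a non-zero primitive of degree $m=m_0$.

If $m_0=2$, let $s\geq2$ be least with $H^Q_s(A)\neq0$. The $s$-cells of $A$
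are attached to $S(H^Q_1(A),1)$, whose homotopy is an exterior algebra. The
attaching classes have zero Hurewicz image, so they are decomposable and
suspend to zero. Hence there is a class $z$ of degree $m=s+1$ in $\pi_*B$ with
non-zero Hurewicz image.

In both cases put $n=m-1\geq2$, and let $S(n)\to\Omega B$ be adjoint to $z$. We
extend this map over the skeleta of $E(n)$. By (\ref{basis}), the remaining
cells have dimension at least $n+3$. Their attaching classes have zero Hurewicz
image. By Proposition \ref{prim}, each obstruction is a primitive of $\pi_*B$
of degree greater than $m$, and so is zero. We obtain $f:\Sigma E(n)\to B$ with
$f_*\iota=z$.

In the first case $f$ is non-zero on $H^Q_{2m}$, by Lemma \ref{detect} applied
to its restriction to $T$. In the second case it is non-zero on $H^Q_m$. Lemma
\ref{free} and the isomorphism $H^Q_{s+1}(B)\cong H^Q_s(A)$ finish the proof.
\epf

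\section{The Poincar\'e series of a non-elliptic algebra}

In this section $p$ is arbitrary, $A$ is connected, $\pi_*A$ is finite
dimensional, and $L$ is infinite dimensional. The arguments are adapted from
rational homotopy theory and local algebra. Lemma \ref{gaps} follows the depth
arguments of \cite{FHJLT,FHT2}. Lemmas \ref{nil} and \ref{exp} follow
\cite{FHT1} and \cite[\S8.2]{Av2}, and the passage to $H^Q_*$ in \S6 follows
\cite{Av3}. We give proofs because those sources concern spaces and discrete
rings.

Let $d\geq1$ be the top degree of $\pi_*A$. Truncating the minimal model gives
a quasi-isomorphism $\ell[Y]\to K$ onto a finite dimensional DG algebra with
$K_0=\ell$ and $K_j=0$ for $j>d$.

\begin{lemma}\label{gaps}
The gaps between the degrees in which $[L,L]$ is non-zero are bounded, and
there are infinitely many such degrees.
\end{lemma}

\pf We first show that $\tor^U(\ell,U^\vee)\neq0$. Put
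$\mathcal U=\RHom_K(\ell,\ell)$, whose homology is $U$. The evaluation map
$\RHom_K(\ell,M)\lot_{\mathcal U}\ell\to M$ is a quasi-isomorphism for
$M=\ell$, and hence for every finite dimensional DG module $M$. Take $M=K^\vee$,
for which $\RHom_K(\ell,M)\simeq\ell$, and tensor over $K$ with $\ell$. This
gives
$$
\ell\lot_{\mathcal U}(\ell\lot_K\ell)\simeq K^\vee\lot_K\ell.
$$
The right side has non-zero homology, by Nakayama's lemma. The bar filtration of
the left side is exhaustive, and its spectral sequence has
$E^2=\tor^U(\ell,U^\vee)$. So this $E^2$ is non-zero.

Since $\tor$ commutes with directed unions of algebras, there is a $t$ such that
some non-zero class of $\tor^U(\ell,U^\vee)$ comes from
$\tor^{U_0}(\ell,U^\vee)$, where $U_0$ is generated by $L^{\leq t}$.

Suppose that $[L,L]$ vanishes on arbitrarily long intervals. Given $N$, there
are then arbitrarily large $u$ with $[L,L]^j=0$ for $u<j\leq u+N$. Let
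$x\in L$ be non-zero of the largest degree $\leq u$. Then $x$ commutes with
$L^{\leq N}$, and $|x|>2N$ if $u$ is large. So we can choose non-zero elements
$x_1,x_2,\dots$ of $L$, with $|x_{i+1}|>2|x_i|$, that commute with $L^{\leq t}$
and with one another in the graded sense.

By the Poincar\'e-Birkhoff-Witt theorem, they generate a Hopf subalgebra
$Z=\bigotimes_iZ_i$, where $Z_i$ is $\ell[x_i]$ or $\ell[x_i]/(x_i^2)$. By the
K\"unneth theorem,
$$
\tor^Z(\ell,Z^\vee)=\varinjlim_r\ \bigotimes_{i\leq r}
\tor^{Z_i}(\ell,Z_i^\vee).
$$
Each transition map tensors with the class of the counit of $Z_i$ in
$Z_i^\vee/x_iZ_i^\vee$, and this class is zero. So $\tor^Z(\ell,Z^\vee)=0$. As
$U$ is free over $Z$ \cite[4.4]{MM}, the module $U^\vee$ is a sum of shifts of
$Z^\vee$. Hence $\tor^Z(\ell,U^\vee)=0$.

Now $Z$ is a normal Hopf subalgebra of the Hopf algebra $U_1$ generated by $U_0$
and $Z$. The change of rings spectral sequence gives
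$\tor^{U_1}(\ell,U^\vee)=0$. Since $U_0\subset U_1\subset U$, this contradicts
the choice of $t$.
\epf

Put $r=d+1$, and write $\ell[Y_{\geq n}]$ for the DG algebra
$\ell[Y]/(Y_{<n})$.

\begin{lemma}\label{nil}
In $\ell[Y_{\geq n}]$, every product of $r$ cycles of positive degree is a
boundary.
\end{lemma}

\pf Let $K\langle X\rangle$ be the acyclic closure of $\ell$. The DG algebra
$K\langle X_{\leq n}\rangle$ is quasi-isomorphic to $\ell[Y_{\geq n}]$. This is
clear for $n=1$. For the inductive step, $Y_n$ is a basis of the lowest positive
degree homology $H_n\ell[Y_{\geq n}]$. Adjoining variables $X_{n+1}$ to kill it
gives an algebra quasi-isomorphic to $\ell[Y_{\geq n+1}]$, because
$\ell[Y_n]\langle X_{n+1}\rangle$ is acyclic.

A cycle of positive degree in $K\langle X_{\leq n}\rangle$ is a boundary in
$K\langle X\rangle$. By fact (b) of \S1, it lies in
$K_{>0}\langle X_{\leq n}\rangle$. The $r$-th power of this ideal is zero.
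\epf

For a connected algebra $X$ of finite type, write
$\vartheta(X,t)=\sum_j(\dim_\ell\pi_jX)t^j$.

\begin{lemma}\label{exp}
The radius of convergence of $\vartheta(\Sigma A,t)$ is less than $1$.
\end{lemma}

\pf Let $W_n$ be the set of $y\in Y$ with $n\leq|y|<2n$, and let $w(n)$ be its
cardinality. By Lemma \ref{gaps}, $w(n)\to\infty$. Fix $n$ with $w=w(n)\geq r$.

The elements of $W_n$ are cycles in $\ell[Y_{\geq n}]$, for degree reasons. Let
$\phi:\ell[Y_{\geq n}]\to\ell[W_n]$ send the other variables to zero, and let
$\mathfrak m$ be the augmentation ideal of $\ell[W_n]$. By Lemma \ref{nil} and
the Leibniz rule, the ideal generated by the elements $\phi(\partial y)$
contains $\mathfrak m^r$. Each $\phi(\partial y)$ lies in $\mathfrak m^2$. If it
lies in $\mathfrak m^i$ but not in $\mathfrak m^{i+1}$, then
$in<|y|\leq i(2n-1)+1$, so $y\in W_{in}$. Counting dimensions modulo
$\mathfrak m^{r+1}$ gives
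$$
(w/r)^r\leq\binom wr\leq\sum_{i=2}^rw(in)\,(2w)^{r-i}.
$$
Put $\varepsilon=2^{-r}r^{-r-1}$. For some $i$ with $2\leq i\leq r$ we have
$w(in)\geq\varepsilon w^i$, and hence
$$
\varepsilon\,w(in)\geq\bigl(\varepsilon\,w(n)\bigr)^i.
$$
Choose $n_0$ with $\varepsilon\,w(n_0)\geq2$. Iterating, we find
$n_0<n_1<\cdots$ with $w(n_j)\geq2^{n_j/n_0}$. The lemma follows, since $w(n)$
is at most the dimension of $\pi_{\leq2n}\Sigma A$.
\epf

\section{Proof of the Growth Theorem}

Suppose first that $p=2$ and $A$ is elliptic. Then $U$ is generated by the
finite dimensional space $L$, and both assertions follow from Theorem \ref{fg}.

Now let $p$ be arbitrary and suppose that $A$ is not elliptic. Assertion 1
follows from Lemma \ref{gaps} and Proposition \ref{bracket}.

For assertion 2, put $h_s=\dim_\ell H^Q_s(A)$. The Poincar\'e series of the
middle term of a cofibration sequence is bounded, coefficientwise, by the
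product of the other two \cite[3.1]{Tur1}. Applied to the skeleta of $\Sigma A$,
this gives
$$
\vartheta(\Sigma A,t)\leq\prod_{s\geq1}\vartheta(S(s+1),t)^{h_s}.
$$
The series $\vartheta(S(n),t)$ is the Poincar\'e series of
$H^*(K(\mathbb Z,n);\mathbb F_p)$. By Serre and Cartan \cite{Ser,Car}, this ring
is free commutative on classes obtained by applying linearly independent
Steenrod operations to the fundamental class. Let $\mathcal A(t)$ be the
Poincar\'e series of the mod $p$ Steenrod algebra, which converges for $0<t<1$.
A generator of degree $j$ contributes at most $t^j/(1-t)$ to
$\log\vartheta(S(n),t)$. So for $0<t<1$,
$$
\log\vartheta(\Sigma A,t)\leq\frac{\mathcal A(t)}{1-t}\sum_{s\geq1}h_st^{s+1}.
$$
By Lemma \ref{exp}, the left side is infinite for some $t<1$. Hence
$\sum h_st^s$ diverges at that $t$, and $\limsup h_s^{1/s}>1$.
\hfill$\Box$

\end{document}
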